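\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\normal}{{\sf N}}
\newcommand{\matA}{\mathbf{A}}
\newcommand{\matB}{\mathbf{B}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\de}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Universality of the CDMA Capacity from Bayes' Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Korada and Montanari that the capacity of a large random CDMA system does not depend on the law of the spreading sequences, and is also attained by sparse sequences of large degree. The residual of a posterior sample is exactly Gaussian. As a consequence, the second and third derivatives of the mutual information in each matrix entry are bounded uniformly over all matrices, and the basic Lindeberg principle applies with no further estimate. The proof keeps the known rates and needs two moments instead of six. The corresponding results for MIMO channels and Wishart matrices follow, and a separate short argument covers the LASSO.
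\end{abstract}

\section{Introduction}\label{sec:intro}

Many large random systems remember only the mean and variance of the variables they are built from. The central limit theorem is the first instance of this \emph{universality}. In communications, a basic instance concerns $n$ users who send one bit each through a Gaussian channel by means of an $m\times n$ random spreading matrix. The capacity per user is asymptotically the same for binary and for Gaussian entries. It is also nearly the same if each row has only $\gamma$ nonzero entries on average, with $\gamma$ large but fixed. The latter property, \emph{sparse-dense equivalence}, is useful because sparse systems can be analyzed by belief propagation \cite{MT}.

Korada and Macris \cite{KMac} proved universality of the capacity for symmetric sub-Gaussian entries. Korada and Montanari \cite[Theorems 3 and 4]{KM} proved both properties for entries with six moments, and this is the result we reprove. Their argument controls the third derivative of a free energy on average over the random matrix. It removes a row from the Hamiltonian, applies a correlation inequality, expands a fourth moment, and inserts the outcome into a refinement of the Lindeberg principle made for such averaged bounds \cite[Theorem 2]{KM}.

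Later work has mostly widened the class of models. Barbier et al.\ \cite[Appendix C]{BKMMZ} apply the same refinement to generalized linear models with a bounded smooth output function, and reach unbounded ones by a further approximation. There are also general universality theorems for regularized regression \cite{HS}, empirical risk minimization \cite{MS}, perceptrons \cite{NS}, and log-likelihood processes \cite{ZR}.

We show that for the capacity none of the four steps above is needed, and that no approximation has to take their place. Once the input and the noise are both averaged out, the derivatives are bounded at \emph{every} matrix. The complete proof consists of Sections~\ref{sec:proof12} and~\ref{sec:cdmaproof}.

\subsection{The Lindeberg principle and a uniform bound}

We use the Lindeberg principle in the following form, due to Chatterjee \cite{C05,C06}. Its proof is recalled in Section~\ref{sec:proof12}. Write $\psi(s)\equiv\min(s^2,|s|^3)$.

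\begin{theorem}[Lindeberg principle, {\cite[Theorem 1.1]{C05}}]\label{thm:lindeberg}
Let $f:\reals^N\to\reals$ be continuous, of at most quadratic growth, and three times differentiable in each coordinate, with $|\partial_i^2f|,|\partial_i^3f|\le M$ everywhere for all $i$. Let $U$ and $V$ be random vectors with independent components such that $\E U_i=\E V_i$ and $\E U_i^2=\E V_i^2<\infty$. Then
\[
|\E f(U)-\E f(V)|\le M\sum_{i=1}^N\E\big[\psi(U_i)+\psi(V_i)\big].
\]
\end{theorem}

The next result says that mutual information satisfies this hypothesis. Logarithms are natural, and $\partial_{rc}$ denotes differentiation in the matrix entry $A_{rc}$.

\begin{theorem}[Uniform smoothness of mutual information]\label{thm:smooth}
Let $X\in\reals^n$ be a bounded or Gaussian random vector with $\E X_c^6\le\kappa^6$ for all $c$, and let $Z\sim\normal(0,I_m)$ be independent of $X$. Put $J(A)\equiv I(X;AX+Z)$. Then, for every $A\in\reals^{m\times n}$ and all $r,c$,
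\[
|\partial_{rc}^2J(A)|\le(9\kappa)^2,\qquad|\partial_{rc}^3J(A)|\le(9\kappa)^3.
\]
\end{theorem}

The proof rests on the fact that a posterior sample has the same joint law with the observation as the true input. This consequence of Bayes' rule is the Nishimori identity \cite{N}, a standard tool in this area (see, e.g., \cite{BKMMZ}). For a given matrix it is lost when the input is frozen, which is the first reduction in \cite{KM}. The closest precedent known to us is the work of Guo, Wu, Shamai and Verd\'u \cite{GWSV}. They use the Gaussian noise to bound moments of the estimation error independently of the input, and study smoothness in the signal-to-noise ratio. To our knowledge, the entrywise bound of Theorem~\ref{thm:smooth} and its use for universality are new.

\section{Applications}\label{sec:applications}

This section states the results, and Section~\ref{sec:proofs} proves them. Random matrices are written in boldface. Throughout, $m=\alpha n$ with $\alpha>0$ fixed.

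\begin{definition}[Admissible matrices]
Let $\matA_n$ be $m\times n$ matrices with i.i.d.\ entries of mean $0$ and variance $1$, whose law may depend on $n$. We call the sequence \emph{admissible} if
\[
\delta_{\matA}(t)\equiv\sup_n\,\E\big[A_{11}^2\min(1,|A_{11}|/\sqrt t)\big]\longrightarrow0\qquad\text{as }t\to\infty.
\]
\end{definition}

Every fixed law of mean $0$ and variance $1$ is admissible, by dominated convergence. A uniform bound on the third absolute moment gives $\delta_{\matA}(t)=O(t^{-1/2})$. In particular this holds for the matrices of \emph{standard type} of \cite{KM}, which satisfy $\E A_{11}^6\le K$.

For $1\le\gamma\le n$, the sparsification $\matA_n^\gamma$ keeps each entry of $\matA_n$ independently with probability $\gamma/n$, and sets it to zero otherwise. We fix two admissible sequences $\matA_n$, $\matB_n$ and write
\[
\tA\equiv\gamma^{-1/2}\matA_n^\gamma,\qquad\tB\equiv n^{-1/2}\matB_n,\qquad\eps(\gamma)\equiv\delta_{\matA}(\gamma)+\delta_{\matB}(\gamma).
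\]
Since $\matA_n^n=\matA_n$, universality is the case $\gamma=n$ of a comparison between $\tA$ and $\tB$. Sparse-dense equivalence is the case in which $n\to\infty$ first.

\subsection{CDMA capacity}

Let $X$ be uniform on $\{+1,-1\}^n$. The receiver knows $A$ and observes $Y=AX+\sigma Z$, with $\sigma>0$ and $Z\sim\normal(0,I_m)$. The capacity per user is
\[
C_n(A)\equiv\frac1nI(X;Y)=\log2-\frac\alpha2-\frac1n\E\log\sum_{x\in\{+1,-1\}^n}e^{-\|Y-Ax\|^2/(2\sigma^2)}.
\]
Put $M_\sigma\equiv\max\{(9/\sigma)^2,(9/\sigma)^3\}$.

\begin{theorem}[Universality and sparse-dense equivalence for CDMA]\label{thm:cdma}
For all $1\le\gamma\le n$,
\begin{equation}\label{eq:cdma}
\big|\E C_n(\tA)-\E C_n(\tB)\big|\le\alpha M_\sigma\,\eps(\gamma).
\end{equation}
Consequently,
\begin{align}
\lim_{n\to\infty}\big|\E C_n(m^{-1/2}\matA_n)-\E C_n(m^{-1/2}\matB_n)\big|&=0,\label{eq:univ}\\
\lim_{\gamma\to\infty}\limsup_{n\to\infty}\big|\E C_n(\gamma^{-1/2}\matA_n^\gamma)-\E C_n(n^{-1/2}\matB_n)\big|&=0.\label{eq:sparse}
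\end{align}
\end{theorem}

Equations \eqref{eq:univ} and \eqref{eq:sparse} are Theorems 3 and 4 of \cite{KM}, with the iterated limit understood in the sense in which it is proved there. With three bounded moments the errors are $O(n^{-1/2})$ and $O(\gamma^{-1/2})$, the rates obtained in \cite{KM} with six.

\subsection{MIMO channels and Wishart matrices}

With a standard Gaussian input, the rate per antenna of the same channel is
\[
R_n(A,\sigma^2)\equiv\frac1{2n}\log\det\big(I_n+\sigma^{-2}A^\top A\big).
\]
The spectrum of $A^\top A$ is encoded in the Stieltjes transform $S_n(A,z)\equiv n^{-1}{\rm Tr}\,(A^\top A+zI_n)^{-1}$. The next statement contains Corollary 2 and Theorem 6 of \cite{KM}.

\begin{theorem}[MIMO capacity and Wishart spectrum]\label{thm:mimo}
For all $1\le\gamma\le n$,
\begin{equation}\label{eq:mimo}
\big|\E R_n(\tA,\sigma^2)-\E R_n(\tB,\sigma^2)\big|\le\alpha M_{\sigma/2}\,\eps(\gamma).
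\end{equation}
Moreover, for every $z\in\complex\setminus(-\infty,0]$,
\[
\lim_{\gamma\to\infty}\sup_{n\ge\gamma}\big|\E S_n(\tA,z)-\E S_n(\tB,z)\big|=0.
\]
\end{theorem}

\subsection{The LASSO}

Fix $b>0$ and $\lambda\ge0$, and let $x_0$ be a deterministic point of $\cX\equiv[-b,b]^n$. Given $y=Ax_0+z$ with independent noise $z\sim\normal(0,\sigma^2I_m)$, the normalized cost is
\[
L(A)\equiv\frac1n\min_{x\in\cX}\ham(x),\qquad\ham(x)\equiv\frac12\|y-Ax\|^2+\lambda\|x\|_1.
\]

\begin{theorem}[Universality and sparse-dense equivalence for the LASSO]\label{thm:lasso}
We have
\[
\lim_{\gamma\to\infty}\sup_{n\ge\gamma}\big|\E L(\tA)-\E L(\tB)\big|=0.
\]
\end{theorem}

The case $\gamma=n$ is Theorem 5 of \cite{KM}. Bayes' rule is not available here, because the LASSO does not use the posterior of the model that generated the data. We reduce instead to a bounded loss, for which Theorem~\ref{thm:lindeberg} again applies directly.

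\section{Proof of Theorems \ref{thm:lindeberg} and \ref{thm:smooth}}\label{sec:proof12}

\begin{proof}[Proof of Theorem~\ref{thm:lindeberg}]
Take $U$ and $V$ independent, and let $g(s)=f(U_1,\dots,U_{i-1},s,V_{i+1},\dots,V_N)$. Taylor's formula, used once with the bound on $g''$ and once with the bound on $g'''$, gives
\[
\big|g(s)-g(0)-sg'(0)-\tfrac12s^2g''(0)\big|\le M\psi(s).
\]
Conditionally on the other coordinates, the quadratic polynomial has the same mean at $s=U_i$ as at $s=V_i$. Hence $|\E g(U_i)-\E g(V_i)|\le M\,\E[\psi(U_i)+\psi(V_i)]$. The sum over $i$ telescopes.
\end{proof}

We recall the derivatives of a free energy $\Phi=-\log\int e^{-H(x)}\mu(\de x)$ whose Hamiltonian depends on a real parameter. Let $\la\cdot\ra$ be the average under the Gibbs measure proportional to $e^{-H}\mu$, and put $D=H'-\la H'\ra$. From $\Phi'=\la H'\ra$ and $\la g\ra'=\la g'\ra-\la gD\ra$ we get
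\begin{equation}\label{eq:derivatives}
\Phi''=\la H''\ra-\la D^2\ra,\qquad\Phi'''=\la H'''\ra-3\la DH''\ra+\la D^3\ra.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\mu$ be the law of $X$, let $Y=AX+Z$, and take
\[
H(x)=\tfrac12\|Y-Ax\|^2=\tfrac12\|Z+A(X-x)\|^2.
\]
The density of $Y$, evaluated at $Y$, is $(2\pi)^{-m/2}e^{-\Phi}$. So $J(A)=h(Y)-h(Z)=\E\Phi-m/2$, where $h$ is differential entropy. Differentiating in $A_{rc}$ with $X$ and $Z$ held fixed gives
\[
H'=\theta w,\qquad H''=w^2,\qquad H'''=0,\qquad\text{where }\ \theta=(Y-Ax)_r,\quad w=X_c-x_c.
\]
The derivatives pass under $\E$. Indeed, the averages involved are bounded by polynomials in $\|X\|+\|Z\|$, locally uniformly in $A$. (For Gaussian $X$, the Gibbs measure is Gaussian, with nonrandom covariance and with mean affine in $Y$.)

By Bayes' rule, the Gibbs measure is the conditional law of $X$ given $Y$. If $x$ is drawn from it, then $(x,Y)$ has the law of $(X,Y)$. Therefore
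\[
(x,\;Y-Ax)\ \text{ has the law of }\ (X,Z),\qquad\text{whatever the matrix }A.
\]
In the norms $\|g\|_{L^p}=(\E\la|g|^p\ra)^{1/p}$, this gives $\|\theta\|_{L^6}=15^{1/6}<2$ and $\|w\|_{L^6}\le2\kappa$. Thus $\|D\|_{L^3}\le2\|\theta w\|_{L^3}\le8\kappa$ and $\|H''\|_{L^3}\le4\kappa^2$. By \eqref{eq:derivatives} and H\"older's inequality,
\[
|\partial_{rc}^2J|\le(4+64)\kappa^2\le(9\kappa)^2,\qquad|\partial_{rc}^3J|\le(96+512)\kappa^3\le(9\kappa)^3.\qedhere
\]
\end{proof}

\section{Proofs of the results of Section \ref{sec:applications}}\label{sec:proofs}

\subsection{CDMA}\label{sec:cdmaproof}

The entries of $\tA$ and $\tB$ have mean $0$ and variance $1/n$. Also
\[
n\,\E\psi(\widetilde A_{11})=\gamma\,\E\psi(A_{11}/\sqrt\gamma)\le\delta_{\matA}(\gamma),\qquad n\,\E\psi(\widetilde B_{11})\le\delta_{\matB}(n)\le\delta_{\matB}(\gamma).
\]
Hence every $f:\reals^{m\times n}\to\reals$ as in Theorem~\ref{thm:lindeberg} satisfies
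\begin{equation}\label{eq:compare}
|\E f(\tA)-\E f(\tB)|\le Mm\,\eps(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cdma}]
The function $nC_n$ is the function $J$ of Theorem~\ref{thm:smooth} for the input $X/\sigma$, so $\kappa=1/\sigma$. It is continuous, and has at most quadratic growth because $0\le\Phi\le\int H\,\de\mu$. So \eqref{eq:compare} holds for $f=nC_n$ with $M=M_\sigma$, which is \eqref{eq:cdma}. Equation \eqref{eq:sparse} follows at once. For \eqref{eq:univ}, take $\gamma=n$ and note that replacing $n^{-1/2}$ by $m^{-1/2}$ is the same as replacing $\sigma$ by $\sigma\sqrt\alpha$.
\end{proof}

\subsection{MIMO channels and Wishart matrices}

\begin{proof}[Proof of Theorem~\ref{thm:mimo}]
The function $nR_n(\cdot,\sigma^2)$ equals $J$ for the input $\normal(0,\sigma^{-2}I_n)$, and we may take $\kappa=2/\sigma$. So \eqref{eq:mimo} follows as above.

Next take any sequence of pairs $(\gamma,n)$ with $n\ge\gamma\to\infty$, and let $\Delta(z)=\E S_n(\tA,z)-\E S_n(\tB,z)$. These functions are analytic on $\complex\setminus(-\infty,0]$ and bounded by $2/{\rm dist}(z,(-\infty,0])$. For $t>0$ we have $2\,\partial_tR_n(A,t)=S_n(A,t)-1/t$. Thus \eqref{eq:mimo} implies $\int_s^t\Delta(u)\,\de u\to0$ for all $0<s<t$. Every locally uniform limit point of $\Delta$ therefore vanishes on $(0,\infty)$, and hence everywhere. By Montel's theorem, $\Delta\to0$.
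\end{proof}

\subsection{LASSO}

\begin{proof}[Proof of Theorem~\ref{thm:lasso}]
Let $\mu$ be the uniform probability measure on $\cX$, and let $\theta_r(x)=z_r+(A(x_0-x))_r$. For $\beta\ge1$ and $0\le\eta\le1$, define
\[
F_\eta(A)=-\log\int e^{-\beta\lambda\|x\|_1}\prod_{r=1}^m\big(\eta+e^{-\beta\theta_r(x)^2/2}\big)\,\mu(\de x).
\]
We compare $L$ with $F_0$, then $F_0$ with $F_\eta$, and then the two matrices. In the first two steps $A$ is either $\tA$ or $\tB$, so that $\E\theta_r(x)^2\le v\equiv\sigma^2+4b^2$ for every $x\in\cX$.

\medskip\noindent\emph{Positive temperature.}
Clearly $F_0\ge\beta nL$. For the converse we shrink the cube towards a minimizer $\hat x$, a standard device for convex problems (see \cite{BK}). The map $Tx=(1-1/\beta)\hat x+x/\beta$ sends $\cX$ into itself and multiplies volumes by $\beta^{-n}$. Since $\ham$ is convex and nonnegative, $\beta\ham(Tx)\le\beta nL+\ham(x)$. Restricting the integral to $T\cX$ and applying Jensen's inequality gives $F_0\le\beta nL+n\log\beta+\int\ham\,\de\mu$. Hence
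\begin{equation}\label{eq:temp}
0\le\frac{\E F_0}{\beta n}-\E L\le\frac{\log\beta+\lambda b+\alpha v/2}{\beta}.
\end{equation}

\medskip\noindent\emph{Bounded loss.}
Fix $\eta>0$, and put
\[
\ell(t)=-\log\big(\eta+e^{-\beta t^2/2}\big),\qquad\rho(t)=\beta t^2/2-\ell(t)=\log\big(1+\eta e^{\beta t^2/2}\big).
\]
The function $\ell$ and its first three derivatives are bounded. Below, $K$ denotes constants that depend only on $\beta$, $\eta$ and $b$.

Pass from $F_0$ to $F_\eta$ by adding $\eta$ to one factor at a time. At step $r$, let $\la\cdot\ra_r$ be the Gibbs average with the $r$th factor omitted. Its underlying measure is independent of $z_r$ and of row $r$. The step lowers the free energy by
\[
\log\Big(1+\frac{\eta}{\la e^{-\beta\theta_r^2/2}\ra_r}\Big)\le\la\rho(\theta_r)\ra_r,
\]
where we used the convexity of $u\mapsto\log(1+\eta/u)$. By independence, the right side has mean at most $\sup_x\E\rho(\theta_r(x))$.

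Since $\rho''$ and $\rho'''$ are bounded, for fixed $x$ Theorem~\ref{thm:lindeberg} lets us replace row $r$ by i.i.d.\ $\normal(0,1/n)$ entries at a cost of at most $K(\eps(\gamma)+\gamma^{-1/2})$. Then $\theta_r(x)$ is a centered Gaussian of variance at most $v$. As $\rho(t)$ increases with $|t|$, we obtain, with $G\sim\normal(0,1)$,
\begin{equation}\label{eq:floor}
0\le\frac{\E F_0-\E F_\eta}{m}\le\E\rho(\sqrt v\,G)+K\big(\eps(\gamma)+\gamma^{-1/2}\big).
\end{equation}

\medskip\noindent\emph{Comparison.}
The Hamiltonian of $F_\eta$ is $\beta\lambda\|x\|_1+\sum_r\ell(\theta_r(x))$. Its $k$th derivative in $A_{rc}$ is $(x_{0,c}-x_c)^k\ell^{(k)}(\theta_r)$, which is bounded by $K$ for $k=1,2,3$. By \eqref{eq:derivatives}, the bounded function $F_\eta$ satisfies the hypotheses of Theorem~\ref{thm:lindeberg} for each $z$. So \eqref{eq:compare} gives $|\E F_\eta(\tA)-\E F_\eta(\tB)|\le Km\,\eps(\gamma)$. Together with \eqref{eq:temp} and \eqref{eq:floor}, this yields
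\[
\limsup_{\gamma\to\infty}\sup_{n\ge\gamma}\big|\E L(\tA)-\E L(\tB)\big|\le\frac2\beta\Big(\log\beta+\lambda b+\frac{\alpha v}2+\alpha\,\E\rho(\sqrt v\,G)\Big).
\]
The last expectation tends to $0$ as $\eta\to0$, by dominated convergence. Let $\eta\to0$ and then $\beta\to\infty$.
\end{proof}

\end{document}
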